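# Full normalization without strategy condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlutzenberg showed that a normal iteration strategy with minimal inflation condensation extends to a fully normalizing strategy for stacks, for mice up to the level of $\kappa^+$-supercompactness. We remove the hypothesis on the strategy for countable mice, at the cost of one admissible step. If a standard premouse has any normal strategy, then every countable elementary substructure of a level below an admissible proper level has a fully normalizing strategy, with the same length bound.

## 1. Introduction

We work in ZFC, and $\Omega$ is a regular uncountable cardinal. A *premouse* is a pure $L[\mathbb E]$-premouse in the hierarchy of [2], which reaches $\kappa^+$-supercompactness. A *degree* for a sound premouse $M$ is an $m<\omega$, or $m=0^-$ if $M$ is active short.

A *normalizing pair* for $(M,m)$ consists of an $(m,\Omega+1)$-strategy $\Sigma$ and an optimal-$(m,\Omega,\Omega+1)^*$-strategy $\Sigma^*\supseteq\Sigma$ with the following property. For every stack $\vec{\mathcal T}$ via $\Sigma^*$ of length $<\Omega$ with a last model, there is an $m$-maximal tree $\mathcal X$ on $M$ such that:

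- $\mathcal X\restriction(\Omega+1)$ is via $\Sigma$, and $\mathrm{lh}(\mathcal X)<\Omega$ if every tree of the stack has length $<\Omega$;
- $\mathcal X$ and $\vec{\mathcal T}$ have the same last model and degree, and their main branches drop in the same ways;
- if the main branches do not drop, the iteration maps are equal.

### Previous results

**Theorem 0** (Schlutzenberg [1, Theorem 1.1 and Corollary 1.2]).

(a) *If $M$ is $m$-standard, then every $(m,\Omega+1)$-strategy for $M$ with minimal inflation condensation extends to a normalizing pair.*

(b) *If $M$ is countable, $m$-sound and $(m,\Omega,\Omega+1)^*$-iterable, then $(M,m)$ has a normalizing pair.*

The short extender case is due to Steel and Schlutzenberg [3]. Siskind and Steel [8] treat mouse pairs.

In [1, 3], condensation is obtained from uniqueness of the strategy or from a Dodd–Jensen property. The construction of weak Dodd–Jensen strategies [7] already needs iterability for stacks.

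For an arbitrary normal strategy, the best result I know is [4, Theorem 9.6], adapted to long extenders in [1]. It handles length $\omega$ stacks of *finite* trees, and finitely many finite trees followed by one normal tree. Whether $(m,\Omega+1)$-iterability implies $(m,\Omega,\Omega+1)^*$-iterability for countable premice is asked in [4, Question 1.3] and again in the introduction to [5].

### New results

**Theorem A.** *Let $N$ be $n$-standard and $(n,\Omega+1)$-iterable, by any strategy. Let $\gamma<\beta<\mathrm{OR}^N$ be limit ordinals with $N|\beta$ admissible. Let $M$ be a countable premouse that embeds elementarily into $N|\gamma$. Then for every degree $m$ for $M$, the premouse $M$ is $(m,\Omega,\Omega+1)^*$-iterable and $(M,m)$ has a normalizing pair.*

To my knowledge, even the iterability assertion is new, and it is new also for mice without long extenders. It follows from a structural theorem.

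**Theorem B.** *Under the same hypotheses, $M$ embeds elementarily into a proper initial segment of a countable, passive, $0$-standard premouse that has exactly one $(0,\Omega+1)$-strategy.*

In two common situations the admissible level is automatic.

**Corollary C.** *Let $N$ be $n$-standard and $(n,\Omega+1)$-iterable. Suppose $N$ is active, or satisfies $\mathrm{ZF}^-$, or has no largest cardinal. Then the conclusion of Theorem A holds for every countable $M$ that embeds elementarily into a proper initial segment of $N$.*

**Corollary D.** *Let $N\models\mathrm{ZFC}$ be passive and $0$-standard, with $\mathrm{cf}(\mathrm{OR}^N)>\omega$. If every countable elementary substructure of $N$ is $(0,\Omega+1)$-iterable, then every one of them is $(0,\Omega,\Omega+1)^*$-iterable and has a normalizing pair.*

Theorem A does not cover $N$ itself, or levels with no admissible proper level above them. So it answers the question of [4] only up to one admissible step. It also produces a new strategy for $M$, which is not claimed to be the one induced by the given strategy for $N$.

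**Method.** We iterate $N$ to make a code for $M$ generic, and stop if a branch choice is ever non-unique. A rank argument in the admissible level reflects the embedding of $M$ below the least Woodin cardinal. That part of the iterate was reached by unique branches, so it is iterable, and it has a unique strategy.

The extender algebra and its genericity iteration are due to Woodin (see [9]). The zipper argument is due to Martin and Steel [6]. The nested choice of extenders in §4 follows an idea of [4, §5]. We prove the versions needed for this hierarchy.

## 2. Preliminaries

Notation follows [1, 2]. Thus $\mathbb E^R$ is the internal extender sequence of $R$, and $F^R$ is its active extender. We use acceptability freely: if $\mu$ is a cardinal of $R$, then $R|\mu$ is passive and contains all bounded subsets of $\mu$ in $R$, and $\rho_\omega^S\ge\mu$ whenever $R|\mu\trianglelefteq S\triangleleft R$.

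Passive initial segments of an $n$-standard premouse are $0$-standard. For passive premice, $0$-standardness passes to elementary substructures and to non-dropping iterates [1, 2.2, 2.4, 2.7].

For a normal tree, write $M_\alpha$ and $E_\alpha$ for its models and extenders, and put
$$\mathrm{ex}_\alpha=M_\alpha|\mathrm{lh}(E_\alpha),\qquad \kappa_\alpha=\mathrm{cr}(E_\alpha),\qquad \lambda_\alpha=i_{E_\alpha}(\kappa_\alpha).$$
Every later model has $\mathrm{lh}(E_\alpha)$ as a cardinal and agrees with $\mathrm{ex}_\alpha$ below it. If $\mathcal T$ has limit length, $M(\mathcal T)$ is its common part model and $\delta(\mathcal T)$ is the height of that model.

A tree using only short extenders follows the usual rules for $\lambda$-indexing.

- The $\lambda_\alpha$ strictly increase, and $\mathrm{pred}(\alpha+1)$ is the least $\xi$ with $\kappa_\alpha<\lambda_\xi$.
- For this $\xi$, the extender $E_\alpha$ is applied to a model $M^*_{\alpha+1}$. This is the least $S$ with $\mathrm{ex}_\xi\trianglelefteq S\triangleleft M_\xi$ and $\rho_\omega^S\le\kappa_\alpha$, if there is one (a *drop in model*). Otherwise it is $M_\xi$.
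- If $\zeta+1\le_{\mathcal T}\alpha$ and $(\zeta+1,\alpha]_{\mathcal T}$ does not drop in model, the map $M^*_{\zeta+1}\to M_\alpha$ is $\Sigma_1$-elementary. It is the ultrapower map by $E_\zeta$ followed by a map that is the identity below $\lambda_\zeta$. We call it a *branch map starting with $E_\zeta$*.

For a passive premouse, "strategy" means $(0,\Omega+1)$-strategy. A cofinal branch $b$ of $\mathcal T$ is *iterable* if $\mathcal T^\frown b$ is via some strategy.

We use three facts from the basic theory of the hierarchy.

**(F1) Condensation** (part of the definition of premouse, [2, 2.8]). Let $S\triangleleft R$ and $H,\sigma\in R$. Suppose $H$ is a $(k+1)$-sound potential premouse, $\sigma:H\to S$ is $k$-lifting and preserves $\vec p_k$, and $\rho=\rho^H_{k+1}\le\mathrm{cr}(\sigma)$. If $R|\rho$ is passive, then $H\trianglelefteq S$.

**(F2) Copying** (by the Shift Lemmas of [2, §2.7]).

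- If $R$ is $(n,\Omega+1)$-iterable, then any passive premouse elementarily embeddable into an initial segment of $R$ is $(0,\Omega+1)$-iterable.
- If a passive $P$ has an optimal-$(0,\Omega,\Omega+1)^*$-strategy, then any $M$ elementarily embeddable into some $Q\triangleleft P$ is $(m,\Omega,\Omega+1)^*$-iterable for each degree $m$. As usual, artificial drops are absorbed by copying onto the undropped model.

**(F3) Comparison** ([2]; this is the comparison of two branches used for [1, Theorem 3.19]). Let $N$ be countable and passive. Let $\mathcal T$ be a tree on $N$ of length $<\Omega$ with distinct iterable branches $b,c$. Then $\mathcal T^\frown b$ and $\mathcal T^\frown c$ have normal continuations, of successor lengths $<|\mathrm{lh}(\mathcal T)|^+$, such that one of them does not drop on its main branch and its last model is an initial segment of the other's. No Dodd–Jensen property is needed for this.

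### Rigid trees

Call a tree $\mathcal T$ *rigid* if, for every limit $\eta<\mathrm{lh}(\mathcal T)$, the branch $[0,\eta)_{\mathcal T}$ is the unique iterable branch of $\mathcal T\restriction\eta$. The next lemma localizes two arguments of [1, 3] to a single tree. It is the only place where we use the internal workings of normalization.

**Lemma 2.1.** *Let $\Sigma$ be a strategy for a passive $0$-standard premouse.*

(a) *If $\mathcal T$ is via $\Sigma$, is rigid, and has successor length $<\Omega$, then $M^{\mathcal T}_\infty$ is $(\deg^{\mathcal T}_\infty,\Omega+1)$-iterable.*

(b) *If every tree via $\Sigma$ is rigid, then $\Sigma$ has minimal inflation condensation.*

*Proof.* A minimal inflation $\mathcal X$ of $\mathcal T$ comes with a set $C\subseteq\mathrm{lh}(\mathcal X)$, a map $f:C\to\mathrm{lh}(\mathcal T)$ that is nondecreasing along branches, and minimal tree embeddings
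$$\Pi_\alpha:(\mathcal T,f(\alpha)+1)\hookrightarrow\mathcal X\restriction(\alpha+1)\qquad(\alpha\in C).$$
By definition ([3, 3.28], [1, 3.17]), minimal inflation condensation says that the following holds for every $\mathcal T$ via $\Sigma$.

> $(*)_{\mathcal T}$ If $\mathcal X$ is a minimal inflation of $\mathcal T$ via $\Sigma$ of limit length, $b=\Sigma(\mathcal X)\subseteq C$, and $c=f[b]$ has limit order type, then $c=\Sigma(\mathcal T\restriction\eta)$, where $\eta=\sup c$.

We first show that in this situation $c$ is always an iterable branch of $\mathcal T\restriction\eta$. This is the argument for [3, 3.32]. If $\eta=\Omega$, there is only one cofinal branch. Otherwise $\mathrm{lh}(\mathcal X)<\Omega$, since $\mathrm{lh}(\mathcal X)$ and $\eta$ have the same cofinality.

The $\Pi_\alpha$ for $\alpha\in b$ converge to a minimal tree embedding of $(\mathcal T\restriction\eta)^\frown c$ into $\mathcal X^\frown b$ that sends the last node to the last node. We continue the game from $(\mathcal T\restriction\eta)^\frown c$, maintaining such an embedding into a tree via $\Sigma$.

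When player I plays an extender, we append its minimal copy to the target tree and take the one-step copy extension [1, 3.13]. The new nodes of the two trees correspond bijectively, preserving tree order. So at a limit stage the branch chosen by $\Sigma$ pulls back to a cofinal branch. By [1, 3.11], the embedding remains minimal and all models are wellfounded. Thus $c$ is iterable.

This proves (b). It also proves $(*)_{\mathcal T}$ for $\mathcal T$ as in (a).

For (a), run the construction of the second round of $\Sigma^*$ ([3, §7], [1, §3.6]). It represents a tree on $M^{\mathcal T}_\infty$ as the factor tree $\mathcal X/\mathcal T$ of a minimal inflation $\mathcal X$ via $\Sigma$. Each extender played is inserted into $\mathcal X$, and then the remaining extenders of $\mathcal T$ are copied. The models of the factor tree are identified with last models of the resulting trees by [3, 4.5] and [1, 3.22].

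Condensation of $\Sigma$ enters this construction only at limit stages, to ensure that $\mathcal X^\frown\Sigma(\mathcal X)$ is again a minimal inflation of the same tree $\mathcal T$. That is what $(*)_{\mathcal T}$ provides. So the construction yields the required strategy. ∎

For finite $\mathcal T$ the condition $(*)_{\mathcal T}$ is vacuous. That is the case used in [4, Theorem 9.6].

## 3. Distinct iterable branches give a Woodin cardinal

We use the following form of Woodinness throughout. We do not need its equivalence with any other form.

**Definition 3.1.** An extender $E\in\mathbb E^R$ with critical point $\kappa$ is *allowed in $R$* if it is short and
$$\eta_E:=\rho_1^{R|\mathrm{lh}(E)}$$
is a cardinal of $R$ above $\kappa^{+R}$. Such an $E$ *captures* a function $h$ if $h\restriction\kappa\in R$, $h[\kappa]\subseteq R|\kappa$, and
$$i_E(h\restriction\kappa)(\kappa)=h(\kappa)\in R|\eta_E .$$
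An uncountable limit cardinal $\delta<\mathrm{OR}^R$ of $R$ is *Woodin in $R$* if every $h:\delta\to R|\delta$ in $R$ is captured by an extender allowed in $R|\delta$.

**Lemma 3.2.**

(a) *If $\mu$ is a cardinal of $R$, then $R$ and $R|\mu$ have the same allowed extenders and the same Woodin cardinals below $\mu$.*

(b) *Woodin cardinals of $R$ are regular in $R$.*

(c) *Let $N$ be passive with largest cardinal $\theta$, and let $i:N\to R$ be cofinal and $\Sigma_1$-elementary. Then $i(\theta)$ is the largest cardinal of $R$. If $R$ has a Woodin cardinal, so does $N$.*

*Proof.* Part (a) is acceptability.

For (b), let $\delta$ be Woodin, and suppose $g\in R$ maps some $\mu<\delta$ cofinally into $\delta$. Put $h(\xi)=(\mu,\zeta,g(\zeta))$, where $\zeta$ is least with $g(\zeta)>\xi$. Let $E$ capture $h$, with critical point $\kappa$. Then $\mu<\kappa$. Let $\zeta$ be the middle coordinate of $h(\kappa)$. Since $\zeta<\kappa$ and $h(\kappa)$ is a value of $i_E(h\restriction\kappa)$, some value of $h\restriction\kappa$ has middle coordinate $\zeta$. So $g(\zeta)<\kappa$, a contradiction.

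For (c), the first assertion follows from cofinality and elementarity. A Woodin cardinal below $i(\theta)$ gives one in $N$, by (a) and the elementarity of $i:N|\theta\to R|i(\theta)$. The statement "$\theta$ is Woodin" is $\Pi_1$ in the parameter $N|\theta$, which handles the remaining case. ∎

**Lemma 3.3.** *Let $S\triangleleft R$. Let $\eta<\rho^S_{k+1}$ be an uncountable cardinal of $S$ with $\eta^{+S}<\mathrm{OR}^S$. Let $\bar S$ be the collapse of $\mathrm{Hull}^S_{k+1}(\eta\cup\{\vec p^{\,S}_k\})$. Then $\bar S\triangleleft S|\eta^{+S}$ and $\rho_{k+1}^{\bar S}=\eta$.*

*Proof.* The structure $\bar S$ is a $k$-sound potential premouse, and the uncollapse $\sigma$ is a near $k$-embedding. The theory of the hull lies in $S|\eta^{+S}$, which satisfies $\mathrm{ZF}^-$. So $\bar S\in S|\eta^{+S}$. Also $\sigma$ is definable over $S$, so $\sigma\in R$.

Every bounded subset of $\eta$ definable over $\bar S$ lies in $S$, hence in $S|\eta\subseteq\bar S$. Since $\bar S$ is generated by $\eta\cup\{\vec p^{\,\bar S}_k\}$, we get $\rho^{\bar S}_{k+1}=\eta$ and $p^{\bar S}_{k+1}=\emptyset$. So $\bar S$ is $(k+1)$-sound, and (F1) applies. ∎

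**Lemma 3.4.** *Let $S\triangleleft R$ be active short, with $F=F^S$ and $\kappa=\mathrm{cr}(F)$. Let $g:\kappa\to S|\kappa$ be in $S$. Suppose $\mu$ is a limit cardinal of $S$, $\kappa<\mu\le\rho_1^S$, and $y=i_F(g)(\kappa)\in S|\mu$. Then some $E$ allowed in $S|\mu$ has critical point $\kappa$ and satisfies $i_E(g)(\kappa)=y\in S|\eta_E$.*

*Proof.* Choose an $S$-cardinal $\eta$ with $\kappa^{+S}<\eta<\mu$ and $y\in S|\eta$. Apply Lemma 3.3 with $k=0$, and let $E=F^{\bar S}$. Then $\eta_E=\eta$. The uncollapse is $\Sigma_1$-elementary and fixes $\kappa$, $g$ and $y$. ∎

**Lemma 3.5.** *If $Q$ is active long, then $\kappa=\mathrm{cr}(F^Q)$ is Woodin in $Q$.*

*Proof.* By the long initial segment condition [2, 2.1], the short part $F$ of $F^Q$ is the active extender of some $S\triangleleft Q$. The ordinal $\lambda=i_F(\kappa)$ is a limit cardinal of $Q$, so $\lambda\le\rho^S_1$.

Let $g:\kappa\to Q|\kappa$ be in $Q$. By Lemma 3.4, an extender allowed in $Q|\lambda=i_F(Q|\kappa)$ captures $i_F(g)$. By elementarity, an extender allowed in $Q|\kappa$ captures $g$. ∎

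The next lemma is the zipper argument. It needs an extra step, because the active extender of a dropped model need not have its fragments in that model.

**Lemma 3.6.** *Let $\mathcal T$ use only short extenders and have distinct cofinal wellfounded branches $b,c$. Let $W=M(\mathcal T)$ and $\delta=\delta(\mathcal T)$. Then every $h:\delta\to W$ in $M_b\cap M_c$ is captured by an extender allowed in $W$.*

*Proof.* Call an index $\zeta$ *coherent* if $h\restriction\kappa_\zeta\in\mathrm{ex}_\zeta$, $h[\kappa_\zeta]\subseteq W|\kappa_\zeta$, and
$$i_{E_\zeta}(h\restriction\kappa_\zeta)=h\restriction\lambda_\zeta.$$
In that case $h[\lambda_\zeta]\subseteq W|\lambda_\zeta$.

Let $j$ be a branch map starting with $E_\zeta$. It fixes $W|\kappa_\zeta$ pointwise, and $j(W|\kappa_\zeta)\supseteq W|\lambda_\zeta$. Hence
$$\mathrm{ran}(j)\cap W|\lambda_\zeta=W|\kappa_\zeta.\tag{1}$$

*Claim.* If $h\restriction\nu\in\mathrm{ran}(j)$ for some $\nu\ge\lambda_\zeta$, and $h[\kappa_\zeta]\subseteq W|\lambda_\zeta$, then $\zeta$ is coherent.

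To see this, write $h\restriction\nu=j(\bar h)$. For $\xi<\kappa_\zeta$ we have $h(\xi)=j(\bar h(\xi))$, so (1) gives $\bar h(\xi)=h(\xi)\in W|\kappa_\zeta$. The function $i_{E_\zeta}(h\restriction\kappa_\zeta)$ maps $\lambda_\zeta$ into $W|\lambda_\zeta$, which the rest of the branch map fixes pointwise. So this function is contained in $j(\bar h)\subseteq h$. This proves the Claim.

*Two crossing coherent extenders.* Choose $\alpha_0+1\in b$ far enough out that, from there on, $b$ and $c$ are disjoint, do not drop, and have $h$ in the ranges of their branch maps. Given $\alpha_l$, let $\alpha_{l+1}+1$ be the least node above $\alpha_l$ on the other branch. This node is a successor because branches are closed.

Then $\alpha_l<\alpha_{l+1}$ and $\mathrm{pred}(\alpha_{l+1}+1)\le\alpha_l$. Also $\alpha_l+1<_{\mathcal T}\alpha_{l+2}+1$. Therefore
$$\kappa_{\alpha_{l+1}}<\lambda_{\alpha_l}\le\kappa_{\alpha_{l+2}}.$$
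The $\alpha_l$ are cofinal in $\mathrm{lh}(\mathcal T)$, since otherwise their supremum would lie on both branches.

Let $j_l$ be the branch map into $M_b$ or $M_c$ starting with $E_{\alpha_l}$. Fix $\xi<\kappa_{\alpha_1}$. Then $h(\xi)\in\mathrm{ran}(j_l)$ for all $l\ge1$. For such $l$, if $h(\xi)\in W|\kappa_{\alpha_{l+1}}$, then $h(\xi)\in W|\kappa_{\alpha_l}$ by (1). Descending from a large $l$, we get $h(\xi)\in W|\kappa_{\alpha_1}$.

So $\tau=\alpha_1$ is coherent, by the Claim. Since $\kappa_\tau<\kappa_{\alpha_2}<\lambda_\tau$ and $h[\lambda_\tau]\subseteq W|\lambda_\tau$, the Claim shows that $\alpha_2$ is coherent too.

*The least crossing extender.* Let $\alpha>\tau$ be the least coherent index with $\kappa_\tau<\kappa_\alpha<\lambda_\tau$. Put $g=h\restriction\kappa_\alpha$. Both $g$ and $i_{E_\alpha}(g)(\kappa_\alpha)=h(\kappa_\alpha)$ lie in $W|\lambda_\tau$.

If $\mathrm{ex}_\alpha\triangleleft M_\alpha$, then $\rho_1^{\mathrm{ex}_\alpha}\ge\lambda_\tau$, because $\lambda_\tau$ is a cardinal of $M_\alpha$. Lemma 3.4 with $\mu=\lambda_\tau$ then gives an extender capturing $h$.

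So suppose $E_\alpha=F^{M_\alpha}$. Let $\zeta+1$ be the least node of $[0,\alpha]_{\mathcal T}$ above $\tau$. Then $\kappa_\zeta<\lambda_\tau\le\lambda_\zeta$.

We claim that $(\zeta+1,\alpha]_{\mathcal T}$ drops in model. If not, let $j:M^*_{\zeta+1}\to M_\alpha$ be the branch map, and let $\bar F$ be the active extender of its domain. Since $\kappa_\alpha=j(\mathrm{cr}(\bar F))<\lambda_\zeta$, equation (1) gives $\kappa_\alpha<\kappa_\zeta$. Thus $\kappa_\tau<\kappa_\zeta<\lambda_\tau$ and $\tau<\zeta<\alpha$. Moreover $j(g)=g$, so
$$h\restriction\lambda_\alpha=i_{E_\alpha}(g)=j(i_{\bar F}(g)).$$
By the Claim, $\zeta$ is coherent. This contradicts the minimality of $\alpha$.

Let $\varepsilon+1$ be the last drop in model in $(\zeta+1,\alpha]_{\mathcal T}$, and let $S=M^*_{\varepsilon+1}$. Then $S$ has height above $\lambda_\tau$ and is a proper segment of a model in which $\lambda_\tau$ is a cardinal. So $\rho_1^S\ge\lambda_\tau$. The branch map $S\to M_\alpha$ fixes $W|\lambda_\tau$ pointwise. Hence $\mathrm{cr}(F^S)=\kappa_\alpha$ and $i_{F^S}(g)(\kappa_\alpha)=h(\kappa_\alpha)$. Apply Lemma 3.4 to $S$, with $\mu=\lambda_\tau$. ∎

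**Proposition 3.7.** *Let $N$ be countable and passive, with a largest cardinal. Let $\mathcal T$ be a tree on $N$ with two iterable branches. Then there is a non-dropping normal iterate $R$ of $N$ such that:*

- *$\delta(\mathcal T)$ is a cardinal of $R$, and $R|\delta(\mathcal T)=M(\mathcal T)$;*
- *$R$ has a Woodin cardinal $\le\delta(\mathcal T)$;*
- *$R$ is countable if $\mathcal T$ is.*

*In particular, $N$ has a Woodin cardinal.*

*Proof.* Call the branches $b,c$. We have $\mathrm{lh}(\mathcal T)<\Omega$, since a tree of length $\Omega$ has at most one cofinal branch. Let $R$ be the last model of the non-dropping side in (F3). It agrees with $W=M(\mathcal T)$ below $\delta=\delta(\mathcal T)$, and $\delta$ is a limit of $R$-cardinals. Since $R$ has a largest cardinal, $\delta<\mathrm{OR}^R$.

A subset of $W$ in $R$ belongs to the last models of both continuations. Each nontrivial continuation begins with an extender whose index is above $\delta$ and is a cardinal of its last model. So the subset belongs to $M_b\cap M_c$.

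If $\mathcal T$ uses a long extender, its critical point is Woodin in $R$, by Lemmas 3.5 and 3.2(a). Otherwise $\delta$ is Woodin in $R$, by Lemma 3.6. The last assertion follows from Lemma 3.2(c). ∎

## 4. The genericity iteration

*Formulas* are built from atoms $v_l$, for $l<\omega$, by negation and set-sized disjunction. A real $x\subseteq\omega$ satisfies $v_l$ iff $l\in x$.

Let $S$ be active short, with $F=F^S$ and $\kappa=\mathrm{cr}(F)$. Each $g\in S$ mapping $\kappa$ to formulas in $S|\kappa$ gives an *$F$-axiom*
$$i_F(g)(\kappa)\ \longrightarrow\ \bigvee_{\xi<\kappa}g(\xi).$$
If $E$ is allowed in $R$, such an $E$-axiom is *small* if $i_E(g)(\kappa)\in R|\eta_E$. Given $x$, call $E$ *bad for $R$* if it is allowed in $R$ and $x$ fails some small $E$-axiom.

**Lemma 4.1.** *Let $\Sigma$ be a strategy for a countable passive $N$, and let $x\subseteq\omega$. There is a countable tree via $\Sigma$ of successor length, with non-dropping main branch, such that no extender is bad for its last model or for any $\mathrm{ex}_\alpha$.*

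*Proof.* At stage $\alpha$, put $Q_0=M_\alpha$. If some extender is bad for $Q_l$, let $E$ be the first one and put $Q_{l+1}=Q_l|\mathrm{lh}(E)$. The heights decrease, so we reach some $Q_k$ with no bad extender. If $Q_k$ is active, put $E_\alpha=F^{Q_k}$. Otherwise $k=0$, and we stop. At limit stages use $\Sigma$.

*The lengths increase.* Let $\xi<\alpha$ and suppose $Q_l$ has height above $\mathrm{lh}(E_\xi)$. Then $\mathrm{lh}(E_\xi)$ is a cardinal of $Q_l$. An extender of smaller index that is bad for $Q_l$ would be bad for $\mathrm{ex}_\xi$. So $Q_{l+1}$, if defined, also has height above $\mathrm{lh}(E_\xi)$.

*The drops.* Suppose $\varepsilon+1$ drops in model. Let $Q_0,\dots,Q_k$ be the sequence formed at stage $\mathrm{pred}(\varepsilon+1)$. For some $l\ge1$,
$$Q_l\trianglelefteq M^*_{\varepsilon+1}\triangleleft Q_{l-1}.$$
Since $\rho_1^{Q_l}$ is a cardinal of $Q_{l-1}$, we have
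$$\rho_1^{Q_l}\le\rho_\omega(M^*_{\varepsilon+1})\le\kappa_\varepsilon.$$
By the minimality of $M^*_{\varepsilon+1}$, it equals $Q_l$.

So $M^*_{\varepsilon+1}$ is active short, and $x$ fails an axiom of its active extender whose data lie in $Q_l|\rho_1^{Q_l}$. A branch map starting with $E_\varepsilon$ fixes these data. Hence every model reached through a drop in model is active short, and $x$ fails an axiom of its active extender.

By induction, every $E_\alpha$ is short and $x$ fails some $E_\alpha$-axiom. Also, if the process stops, the main branch has not dropped.

*Termination.* Suppose the tree reaches length $\omega_1+1$. Take an elementary $\sigma:H\to V_\theta$, with $\theta$ large, $H$ countable and transitive, and the tree and $x$ in the range. Let $\kappa=\mathrm{cr}(\sigma)$. As usual, $\kappa<_{\mathcal T}\omega_1$, the branch does not drop after $\kappa$, and $i_{\kappa,\omega_1}=\sigma\restriction M_\kappa$.

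Let $E_\alpha$ be the first extender used on the branch after $\kappa$. Its critical point is $\kappa$. Let $g\in M_\kappa$ give an $E_\alpha$-axiom that $x$ fails. The rest of the branch fixes $i_{E_\alpha}(g)(\kappa)$, so $x\models\sigma(g)(\kappa)$. By elementarity, $x\models g(\xi)$ for some $\xi<\kappa$. So $x$ satisfies the axiom, a contradiction. ∎

## 5. Reflecting an embedding below the least Woodin cardinal

Let $\langle a_l:l<\omega\rangle$ enumerate a premouse $M$. The corresponding *code* of $M$ is the set $x$ of Gödel numbers $\#\phi$ of first-order formulas $\phi$ with $M\models\phi[a_0,a_1,\dots]$.

**Lemma 5.1.** *Let $R$ be countable, with least Woodin cardinal $\delta$. Let $\gamma<\beta<\mathrm{OR}^R$ with $R|\beta$ admissible, and let $\pi:M\to R|\gamma$ be elementary. Suppose that, for a code $x$ of $M$, no extender is bad for $R|\delta$. Then $M$ embeds elementarily into some $Q\triangleleft R|\delta$.*

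*Proof.* We may assume $\delta\le\gamma$. Put $S=R|\beta$ and $W=R|\delta$. By Lemma 3.2, $W\models\mathrm{ZFC}$ and $\delta$ is the least Woodin cardinal of $S$. Every subset of $S$ definable over $S$ belongs to $R$.

**Step 1: the extender algebra.** Let $\mathcal A$ be the set of small axioms of extenders allowed in $W$. Then $x\models\mathcal A$. For formulas $\varphi,\psi\in W$, put $\varphi\le\psi$ if there is $A\in W$ with $A\subseteq\mathcal A$ such that every real satisfying $A\cup\{\varphi\}$ satisfies $\psi$.

This relation is definable over $W$, by $\Pi^1_1$-absoluteness between $V$ and collapse extensions of $W$. Its quotient is a Boolean algebra $\mathbb B$. Choosing least representatives, we have $\mathbb B\subseteq W$ and $\mathbb B\in S$. By collection in $W$, disjunctions formed in $W$ are suprema in $\mathbb B$. We claim:

(2) For every $D\subseteq\mathbb B$ in $R$, there is $\xi<\delta$ such that $\bigvee(D\cap V^W_\xi)$ is an upper bound of $D$.

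Each $D\cap V_\xi^W$ is in $W$, by acceptability. If (2) fails, let $h(\xi)$ be the first member of $D$ not below $\bigvee(D\cap V^W_\xi)$. Then $h\in R$, so some allowed $E$ captures $h$. Let $\kappa=\mathrm{cr}(E)$. Then $h(\kappa)\to\bigvee h[\kappa]$ belongs to $\mathcal A$, and $h[\kappa]\subseteq D\cap V^W_\kappa$. This contradicts the choice of $h(\kappa)$.

So all subsets of $\mathbb B$ in $R$ have suprema and infima. By (2), these are respected by the ultrafilter
$$G=\{p\in\mathbb B:x\models p\}.$$

**Step 2: Boolean-valued ranks.** Let $\nu<\beta$ be a limit ordinal. For $s\in(R|\nu)^{<\omega}$, put
$$d^\nu(s)=\bigwedge\{v_{\#\phi}:R|\nu\models\phi[s]\}.$$
If $s$ has length $l$, then $d^\nu(s)\in G$ iff $(R|\nu,s)\equiv(M,a_0,\dots,a_{l-1})$.

By $\Sigma_1$-recursion in the admissible set $S$, define for $\alpha<\beta$
$$e^\nu_\alpha(s)=d^\nu(s)\wedge\bigwedge_{\alpha'<\alpha}\ \bigvee_{y\in R|\nu}e^\nu_{\alpha'}(s^\frown y).$$
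These values decrease with $\alpha$. Put
$$e^\nu(s)=\bigwedge_{\alpha<\beta}e^\nu_\alpha(s).$$
The infimum exists because the set of values is definable over $S$, and so is in $R$. The map $(\nu,s)\mapsto e^\nu(s)$ is definable over $S$ without parameters.

By induction on $\alpha$, simultaneously for all $l$, we have $e^\gamma_\alpha(\langle\pi(a_0),\dots,\pi(a_{l-1})\rangle)\in G$. Hence
$$p_0:=e^\gamma(\emptyset)\in G.$$

Next we show that, for all $\nu$ and $s$,
$$e^\nu(s)\le\bigvee_{y\in R|\nu}e^\nu(s^\frown y).\tag{3}$$
Let $p$ be the left side minus the right side. For every $y\in R|\nu$ and every nonzero $q\le p$, there is $\alpha<\beta$ with $q\not\le e^\nu_\alpha(s^\frown y)$. The pairs $(y,q)$ form a set in $S$. By $\Sigma_1$-collection and monotonicity, a single $\alpha<\beta$ works for all of them.

It follows that $p\wedge e^\nu_\alpha(s^\frown y)=0$ for all $y$. So $p\wedge e^\nu_{\alpha+1}(s)=0$. But $p\le e^\nu_{\alpha+1}(s)$, so $p=0$. This proves (3).

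**Step 3: a small hull.** Let $\nu$ be least with $e^\nu(\emptyset)=p_0$. Then $\nu$ is definable over $S$ from $p_0$. Write $e=e^\nu$ and
$$D_s=\{e(s^\frown y):y\in R|\nu\}.$$
Let $\xi(s)$ be the least witness to (2) for $D_s$.

All projecta of $S$ are at least $\delta$. For $k<\omega$ and $\eta<\delta$, the hull
$$H_\eta=\mathrm{Hull}^S_{k+1}(\eta\cup\{\vec p^{\,S}_k\})$$
is $\Sigma_{k+1}$-elementary in $S$. Fix $k$ well above the complexity of the finitely many definitions just given.

The sequence $\langle H_\eta:\eta<\delta\rangle$ is definable over $S$, and $\delta$ is regular in $R$. So each $H_\eta\cap\delta$ is bounded in $\delta$. Closing off $\omega$ times, by a recursion definable over $S$, we find an uncountable $R$-cardinal $\eta<\delta$ with $p_0\in R|\eta$ and $H_\eta\cap\delta=\eta$. Put $H=H_\eta$. Then $R|\nu\in H$, and $V^W_\xi\subseteq R|\eta\subseteq H$ for all $\xi<\eta$.

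Suppose $s\in H$ and $e(s)\in G$. Then $\xi(s)\in H\cap\delta=\eta$. By (2) and (3), there is
$$q\in G\cap D_s\cap V^W_{\xi(s)}.$$
This $q$ is in $H$. By elementarity there is $y\in H\cap R|\nu$ with $e(s^\frown y)=q\in G$.

Starting from $s=\emptyset$ and working in $V$, we thus choose $y_0,y_1,\dots\in H$ with $e(\langle y_0,\dots,y_{l-1}\rangle)\in G$ for all $l$. Since $e\le d^\nu$, the map $a_l\mapsto y_l$ is an elementary embedding $\pi':M\to R|\nu$ with range contained in $H$.

Let $\sigma:\bar S\to S$ be the uncollapse of $H$, and let $Q=\sigma^{-1}(R|\nu)$. By Lemma 3.3, $Q\triangleleft\bar S\triangleleft R|\delta$. The map $\sigma\restriction Q:Q\to R|\nu$ is fully elementary. Hence so is $\sigma^{-1}\circ\pi':M\to Q$. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** Let $\pi:M\to N|\gamma$ be elementary. Replace $N$ by the collapse of a countable elementary substructure of $N|(\beta+\omega)$ containing $\mathrm{ran}(\pi)\cup\{\gamma,\beta\}$. Now $N$ is countable, passive and $0$-standard, and has a largest cardinal. By (F2) it has a strategy $\Sigma$.

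Let $x$ be a code of $M$, and let $\mathcal T$ be given by Lemma 4.1. Define $R$ as follows.

- *Case 1: $\mathcal T$ is rigid.* Let $R$ be its last model.
- *Case 2: otherwise.* Let $\lambda$ be least such that $\mathcal T\restriction\lambda$ has two iterable branches. Let $R$ be given by Proposition 3.7 for $\mathcal T\restriction\lambda$.

In both cases $R$ is countable, passive and $0$-standard, with a largest cardinal, and there is an iteration map $i:N\to R$. The level $R|i(\beta)$ is admissible, and $i\circ\pi:M\to R|i(\gamma)$ is elementary.

If $R$ has no Woodin cardinal, then we are in Case 1. Put $P=R$ and $Q=R|i(\gamma)$.

Otherwise, let $\delta$ be the least Woodin cardinal of $R$. No extender is bad for $R|\delta$. This is immediate in Case 1. In Case 2 we have $\delta\le\delta(\mathcal T\restriction\lambda)$, so a bad extender would be bad for some $\mathrm{ex}_\alpha$ with $\alpha<\lambda$.

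By Lemma 5.1, $M$ embeds elementarily into some $Q\triangleleft R|\delta$. Put $P=R|\mu$, where $\mu$ is a successor cardinal of $R$ with $\mathrm{OR}^Q<\mu<\delta$.

Either way, $M$ embeds elementarily into $Q\triangleleft P$. The premouse $P$ is countable, passive and $0$-standard. It has a largest cardinal and no Woodin cardinal.

Moreover, $P$ is an initial segment of the last model of a countable rigid tree via $\Sigma$. In Case 1 this tree is $\mathcal T$. In Case 2 it is $\mathcal T\restriction(\alpha+1)$ for any sufficiently large $\alpha<\lambda$. So $P$ has a strategy, by Lemma 2.1(a) and (F2).

By Proposition 3.7, no tree on $P$ has two iterable branches. So the strategy is unique. ∎

**Proof of Theorem A.** Take $Q\triangleleft P$ from Theorem B. Every tree via the strategy of $P$ is rigid, so that strategy has minimal inflation condensation by Lemma 2.1(b). By Theorem 0(a), $P$ has an optimal-$(0,\Omega,\Omega+1)^*$-strategy. By (F2), $M$ is $(m,\Omega,\Omega+1)^*$-iterable. Since $M$ is countable and sound, Theorem 0(b) gives a normalizing pair. ∎

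**Proof of Corollary C.** It suffices that the admissible proper levels be cofinal in $N$. If $N$ has no largest cardinal, use the levels at successor cardinals. If $N\models\mathrm{ZF}^-$, use reflection. If $N$ is active, then $\mathrm{OR}^N$ is a successor cardinal of $\mathrm{Ult}(N,F^N)$. So the passivization of $N$ satisfies $\mathrm{ZF}^-$, and reflection again applies. ∎

**Proof of Corollary D.** Let $\pi:M\to N$ be elementary, with $M$ countable. By reflection and uncountable cofinality, there is an $N$-cardinal $\gamma$ with $\mathrm{ran}(\pi)\subseteq N|\gamma\prec N$. Put $\beta=\gamma^{+N}$. Take a countable elementary substructure of $N$ containing $\mathrm{ran}(\pi)\cup\{\gamma,\beta\}$. Its collapse is $0$-standard, and is $(0,\Omega+1)$-iterable by hypothesis. Apply Theorem A to this collapse. ∎
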